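\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Bochner--Krall problem for biorthogonal rational functions on elliptic grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the biorthogonal rational functions that solve a generalized eigenvalue problem for two difference operators of arbitrary order on an elliptic grid. When the interpolation nodes are distinct and the recurrence relation is regular and irreducible, they are exactly the Darboux transforms of the ${}_{12}V_{11}$ functions of Spiridonov and Zhedanov. The same conclusion is reached for exceptional families, which satisfy a second-order equation but need not obey a three-term recurrence. Infinitely many families of both kinds are constructed.
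\end{abstract}

\maketitle

\section{Introduction}

Biorthogonal rational functions obey three-term recurrence relations that have the form of generalized eigenvalue problems (GEVPs) \cite{IM}, \cite{Z}. They are bispectral when they also solve a GEVP
\begin{equation}\label{gevp}
L_1R_n=\lambda_nL_2R_n
\end{equation}
in the variable. Tsujimoto, Vinet and Zhedanov \cite{TVZ} described this property for the functions of Hahn type by a triplet of tridiagonal operators, and asked for a general theory of bispectral rational functions. The classical examples are the functions of Wilson \cite{W} and their elliptic extension, the ${}_{12}V_{11}$ functions of Spiridonov and Zhedanov \cite{SZ}, \cite{S}, \cite{Ro}. Elliptic grids were characterized through lowering operators in \cite{SZ2}, and a classification programme based on Leonard trios was begun in \cite{Trio}. These works concern operators $L_1,L_2$ of order two.

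For orthogonal polynomials, the second-order case treated by Bochner \cite{B} is only the first step. Krall \cite{K} asked what happens when the order is arbitrary. Further solutions are obtained from the classical ones by Darboux transformations \cite{GH}, \cite{GY}, \cite{HI}, \cite{D}, and the difficulty is to show that there are no others. Two models for such a statement are the theorem of Duistermaat and Gr\"unbaum on Schr\"odinger operators \cite{DG} and the characterization of exceptional orthogonal polynomials in \cite{GGM}. We are not aware of a corresponding result for biorthogonal rational functions.

This paper answers Krall's question for rational functions at the elliptic level, the most general one in the hypergeometric hierarchy. Nothing is assumed about the order of $L_1$ and $L_2$, nor about how the poles and the recurrence coefficients depend on $n$. Under nondegeneracy conditions on the recurrence, we show that \eqref{gevp} holds if and only if $R_n$ is a Darboux transform of a ${}_{12}V_{11}$ family. We also prove the exceptional counterpart of this statement.

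Several tools come from earlier work. Wave operators and the correspondence between operators in the two variables go back to \cite{DG}, \cite{Wi}, \cite{BHY}. The link between biorthogonal rational functions and second-order elliptic difference equations is studied in \cite{M}, \cite{R1}. The description of such equations by pairs of vector bundles, and the recognition of the hypergeometric equation by its small number of singularities, are due to Rains \cite{R2}; we prove what we use. The main new step is a vanishing theorem. It shows that the linear dependence of \eqref{gevp} on $\lambda_n$ leaves no room for accessory parameters.

Section 2 introduces the functions and states the results. The poles are located in Section 3, and a second-order equation is derived in Section 4. The vanishing theorem occupies Section 5. It is used in Section 6 to identify the equation, and the proofs are completed in Section 7. Explicit families are given in Section 8, and Section 9 lists what remains open.

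\section{The functions of ${}_{12}V_{11}$ type and their Darboux transforms}

Let $E$ be a complex elliptic curve, $\eta\in E$ a point of infinite order and $\cF=\C(E)$. We put $z=\wp(u)$, so that the rational functions of $z$ are the even elliptic functions of $u$. Let
\[
Tf(u)=f(u+\eta),\qquad s_0f(u)=f(-u),\qquad s_1f(u)=f(-u-\eta),
\]
and let $\Gamma$ be the infinite dihedral group generated by $s_0$ and $s_1$; note that $T=s_1s_0$. The ring $\cR=\cF[T^{\pm1}]$ of difference operators is a left and right principal ideal domain. Its skew field of fractions $D$ lies in the skew field $\widehat D=\cF((T))$ of Laurent series. For $d\in D$ we write $\bar d=s_0ds_0$.

A sequence of nonzero even elliptic functions \emph{solves a GEVP} if \eqref{gevp} holds for all large $n$, with distinct $\lambda_n\in\C$ and with $L_1,L_2\in\cR$ not both zero.

\subsection{Biorthogonal systems}
Following \cite{IM}, \cite{Z}, let $R_{-1}=0$, $R_0=1$ and
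\begin{equation}\label{rec}
(z-\alpha_{n+1})R_{n+1}=(\rho_nz-v_n)R_n-\kappa_n(z-\beta_n)R_{n-1}.
\end{equation}
Then $R_n=P_n(z)/\prod_{k=1}^n(z-\alpha_k)$ with $P_n$ a polynomial. The system is \emph{regular} if $\kappa_n\ne0$, the nodes $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ are distinct, and $P_n(\alpha_k)P_n(\beta_k)\neq0$ for $k\le n$.

Let $R_n^{(1)}$ be the solution of \eqref{rec} with $R^{(1)}_0=0$, $R^{(1)}_1=(z-\alpha_1)^{-1}$. Then
\begin{equation}\label{cas}
R^{(1)}_{n+1}R_n-R^{(1)}_nR_{n+1}=\frac{\prod_{k=1}^n\kappa_k(z-\beta_k)}{\prod_{k=1}^{n+1}(z-\alpha_k)} .
\end{equation}
Hence, at each node $\zeta$, the value $F(\zeta)=(R^{(1)}_n/R_n)(\zeta)$ is independent of $n$ for $n$ large. These values of the Stieltjes function define the biorthogonality functional $f\mapsto\sum_\zeta F(\zeta)\Res_\zeta f\,dz$.

The recurrence is \emph{irreducible} if it has no solution $y_n\in\C(z)^\times$, $n$ large, for which $y_{n+1}/y_n$ has bounded degree. This excludes degenerate cases such as Euler's continued fraction for the partial sums of a series. By \eqref{cas} it holds whenever no rational function agrees with $F$ at infinitely many nodes.

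\subsection{Classical families}
Write $[u]$ for the Weierstrass sigma function and $[u]_k=\prod_{j=0}^{k-1}[u+j\eta]$. The elliptic hypergeometric equation is
\begin{gather}
A(u)\bigl(y(u+\eta)-y(u)\bigr)+A(-u)\bigl(y(u-\eta)-y(u)\bigr)+\nu\,y(u)=0,\label{eh}\\
A(u)=\frac{\prod_{j=1}^8[u+\eps_j]}{[2u][2u+\eta]},\qquad \nu=\prod_{j=1}^6[\eps_j+\eps_7],\qquad \eps_8=\eps_7+\eta,\qquad\sum_{j=1}^8\eps_j=2\eta .\notag
\end{gather}
Fix $t_0,\dots,t_4$ with sum $t$, and take
\begin{equation}\label{par}
(\eps_1,\dots,\eps_8)=\bigl(t_0,\ t_1,\ t_2,\ t_3,\ (n+1)\eta-t_4,\ (2-n)\eta-t,\ t_4-\eta,\ t_4\bigr).
\end{equation}
A \emph{classical family} is a sequence $y_n$, $n$ large, of nonzero even elliptic solutions of \eqref{eh}, \eqref{par}. Up to a factor, the equation is linear in $\mu_n=\wp(w_n)$, where $w_n=n\eta+(t-t_4-\eta)/2$. So a classical family solves a GEVP of order two.

For generic parameters, $y_n$ is unique up to a constant and is the ${}_{12}V_{11}$ series \cite{SZ}, \cite{S}
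\begin{equation}\label{V}
y_n(u)=\sum_{k=0}^n\frac{[b_0+2k\eta]}{[b_0]}\prod_{i=0}^7\frac{[b_i]_k}{[b_0+\eta-b_i]_k}.
\end{equation}
Here $b_0=t_0-t_4$, $b_i=\eta-t_i-t_4$ for $i=1,2,3$, $b_{4,5}=t_0\pm u$, $b_6=-n\eta$ and $b_7=t-t_4+(n-1)\eta$. Special values of the parameters are allowed in the definition of a classical family.

We call $R_n$ a \emph{Darboux transform} of $y_n$ if there are nonzero $G_1,G_2\in\cR$ independent of $n$, an integer $d$ and constants $\gamma_n\ne0$ such that
\begin{equation}\label{darboux}
G_1R_n=\gamma_n\,G_2\,y_{n+d}\qquad\text{for all large }n .
\end{equation}

\subsection{Results}

\begin{theorem}\label{thA}
Let $R_n$ be a regular system with irreducible recurrence. Then $R_n$ solves a GEVP, of any order, if and only if it is a Darboux transform of a classical family with step $m\eta$ for some $m\geq1$. In that case $\alpha_n=\wp(p_n)$ for large $n$, with $p_n=p_0+nm\eta$, and
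\begin{equation}\label{conn}
R_n=\gamma_n\bigl(U(z,p_n)\,y_{n+d}+U'(z,p_n)\,y_{n+d+1}\bigr),
\end{equation}
where $U$ and $U'$ are rational in their first argument and elliptic in the second.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that this classical family is given by \eqref{V} and is itself a regular system, with Stieltjes function $F^{\rm cl}$. Then the two systems share all but finitely many nodes, and $F^{\rm cl}=r_1F+r_2$ at all but finitely many nodes, for some rational functions $r_1\ne0$ and $r_2$.
\end{corollary}

In other words, the weight is the classical one times a rational function, up to a functional supported at finitely many points.

For exceptional families we drop the recurrence. A sequence $R_n$ of even elliptic functions is \emph{graded} if there are points $p_n=p_0+n\eta$ and a fixed divisor $\mathfrak d$ such that, for large $n$, $R_n$ has a pole at $p_n$ and its polar divisor is at most $\mathfrak d+\sum_{k=1}^n\bigl((p_k)+(-p_k)\bigr)$. We shall see that a graded solution of a GEVP has $\lambda_n=\lambda(p_n)$ for an elliptic function $\lambda$.

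\begin{theorem}\label{thB}
Let a graded sequence $R_n$ solve a GEVP in which $L_1-\xi L_2$ is of order two and is irreducible over the algebraic closure of $\C(\xi)$. Suppose that $\lambda$ has two poles, as it does for the classical families. Then $R_n$ is a Darboux transform of a classical family.
\end{theorem}

\section{The poles and the wave operator}

Write $L_i=\sum_{j=0}^sa_{ij}T^j$. After left multiplication by a power of $T$ we have $(a_{10},a_{20})\ne(0,0)$. Let $\Sigma$ be the finite set formed by the poles of the $a_{ij}$ and the common zeros of $a_{10}$ and $a_{20}$. Call a pole $p$ of $R_n$ \emph{terminal} if $p+\eta,\dots,p+s\eta$ are not poles of $R_n$. If $p\notin\Sigma$ is terminal, then \eqref{gevp} gives
\begin{equation}\label{term}
a_{10}(p)=\lambda_na_{20}(p).
\end{equation}
So a point outside $\Sigma$ is terminal for at most one large $n$.

Suppose that, for large $n$, we have distinct terminal poles $p_n$; this is the case for a graded sequence. Then $a_{20}\neq0$, the function $\lambda=a_{10}/a_{20}$ is not constant, and $\lambda_n=\lambda(p_n)$. There is a unique series
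\begin{equation}\label{wave}
W=\sum_{j\ge0}T^jc_j\in\widehat D,\qquad c_0=1,\qquad L_1W=L_2W\lambda .
\end{equation}
Indeed, the recursion for $c_j(a)$ only requires division by $a_{20}(a-j\eta)\bigl(\lambda(a-j\eta)-\lambda(a)\bigr)$. Taking residues in \eqref{gevp} gives the same recursion at $a=p_n$. Hence, for fixed $j$ and large $n$,
\begin{equation}\label{res}
\Res_{u=p_n-j\eta}R_n\,du=c_j(p_n)\Res_{u=p_n}R_n\,du .
\end{equation}

\begin{lemma}\label{graded}
If a regular system solves a GEVP, then for some $m\ge1$ it is graded with step $m\eta$ and solves a GEVP with operators in $\cF[T^{\pm m}]$. Moreover $c_m\neq0$.
\end{lemma}

\begin{proof}
Group the poles of $R_n$ into maximal chains in which consecutive points are at most $s$ steps apart. The last point of a chain is terminal, and the first is the negative of a terminal pole. If all terminal poles lay in $\Sigma$, every chain would join $-\Sigma$ to $\Sigma$, and this bounds $n$. So for large $n$ there is a terminal pole $p_n\notin\Sigma$.

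The pole sets increase with $n$, and a point outside $\Sigma$ is terminal only once. Hence such a point lies over $\alpha_n$, and it is followed within $s$ steps by a point over $\alpha_{n+1}$. If both $\pm p_n$ were terminal, we would get $2p_n=j\eta$ with $|j|\le s$. This fails for large $n$, since the $p_n$ are distinct. Thus $p_n+m_n\eta=\pm p_{n+1}$ with $1\le m_n\le s$.

Suppose the sign is minus. As $-p_{n+1}$ is not terminal for $R_{n+1}$, the next pole $q$ comes within $s$ steps. Either $q=p_{n+1}$, or $q$ starts a chain of $R_n$, and then $-q\in\Sigma\cup\{p_n\}$. Each alternative confines $p_n$ to a finite set. So $p_{n+1}=p_n+m_n\eta$ for large $n$.

For large $n$, the poles of $R_n$ within a fixed number of steps of $p_n$ are points $p_k$. By \eqref{res}, $m_{n-1}$ is the least $m>0$ with $c_m\ne0$, and $c_j=0$ unless $m$ divides $j$.

Let $L_i^0$ be the part of $L_i$ that involves the powers of $T^m$. Then $L^0_1W=L^0_2W\lambda$, so $L_2^{-1}L_1=(L_2^0)^{-1}L_1^0$. Hence $GL_i=G^0L_i^0$ for some nonzero $G,G^0\in\cR$. Since $\cR/\cR G^0$ has finite dimension over $\cF$, a further left multiplication puts $G^0$ in $\cF[T^{\pm m}]$.
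\end{proof}

We now replace $\eta$ by $m\eta$. In both theorems $R_n$ is then graded, and in Theorem \ref{thA} we have $c_1\ne0$. We normalize $R_n$ to have residue $1$ at $p_n$. Since $\lambda_k\ne\lambda_n$ for $k<n$, formula \eqref{res} holds uniformly for $0\le j\le n-k_0$, with $k_0$ fixed.

Let $K$ be a second copy of $\cF$, with variable $a$, and let $\cF_K=K(E)=\C(E\times E)$. Let $\cU$ be the space of sequences $(f_n)$ of elliptic functions, modulo those that vanish for large $n$. It is a vector space over $\cF_K$, with $g(u,a)$ acting as $g(u,p_n)$. It carries commuting semilinear actions of $\Gamma$ and of the shift $S(f_n)=(f_{n+1})$. We let $\cR$ act also on the right, by $(f_n)\cdot g=(g(p_n)f_n)$ and $(f_n)\cdot T^{-1}=S(f_n)$.

A sequence is \emph{bounded} if its terms lie in a fixed finite-dimensional space. Equivalently, it is killed on the left by a nonzero element of $\cR$. Let $\cU_0$ be the $\cF_K$-span of the bounded sequences, or equivalently of the scalar sequences. Finally, put $\psi=(R_n)\in\cU$.

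\begin{lemma}\label{transfer}
Let $G_i,H_i\in\cR$. If $\sum G_i\psi\cdot H_i=0$, then $\sum G_iWH_i=0$. Conversely, if $\sum G_iWH_i=\sum\bar G_iWH_i=0$, then $\sum G_i\psi\cdot H_i$ is bounded.
\end{lemma}

\begin{proof}
Write $\sum G_iWH_i=\sum_jT^jw_j$. By the uniform version of \eqref{res}, the $n$-th term of $\sum G_i\psi\cdot H_i$ has residue $w_{n-k}(p_n)$ at $p_k$, for all $k$ beyond a fixed bound. These poles are at most simple. The series with $\bar G_i$ describes the poles at $-p_k$ in the same way. All other poles are bounded by a fixed divisor.
\end{proof}

Put $X=L_2^{-1}L_1=W\lambda W^{-1}$. Since $R_n$ is even, it also solves the GEVP for $\bar L_1,\bar L_2$. The lemma then gives $\bar X=X$. The coefficient of $T$ in $X$ is nonzero exactly when $c_1\neq0$.

\section{A second-order equation}

We shall use the following standard fact twice. A finite-dimensional simple difference module over $\cF$ or $K$ has only scalar endomorphisms, so it stays simple when the field of constants is extended. Call a module \emph{extended} if it arises by such an extension of constants. Then every finite-dimensional subquotient of an extended module has extended composition factors.

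\begin{lemma}\label{max}
Let $P\subset D$ be a skew subfield containing $\C(z)$ and an element $X=\bar X=\sum x_jT^j$ with $x_1\ne0$. Then $P$ contains every $d\in D$ with $\bar d=d$.
\end{lemma}

\begin{proof}
In the bimodule $D\otimes_PD$ put $e=1\otimes1$, so that $P=\{d:de=ed\}$. Let $Z_+$ and $Z_-$ consist of the elements $h$ with $fh=hf$, respectively $fh=h\bar f$, for all $f\in\cF$. Then $e=e_++e_-$, where $e_\pm=\frac12(e\pm\wp'e\wp'^{-1})\in Z_\pm$.

The multiplication map $(Z_+\oplus Z_-)\otimes_\cF D\to D\otimes_PD$ is injective. Indeed, its source is a direct sum of copies of two simple $(\cF,D)$-bimodules, namely $D$ and its twist by $s_0$. Leading terms in $\widehat D$ show that these are not isomorphic and have endomorphism ring $\cF$. So a nonzero kernel would meet $Z_+$ or $Z_-$, which is absurd.

The two summands are stable under left multiplication by $T^{\pm1}$, because $TZ_+T^{-1}=Z_+$ and $TZ_-T=Z_-$. Write $X=L_2^{-1}L_1$ with $L_i\in\cR$. The relation $L_1e=L_2eX$ then splits into $L_1e_\pm=L_2e_\pm X$.

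In the left $\widehat D$-module $Z_+((T))$ this reads $Xe_+=e_+X$. The coefficient of $T$ gives $Te_+=e_+T$. Hence $de_+=e_+d$ for all $d\in D$. Twisting the right action by $s_0$ and using $\bar X=X$, we find likewise that $de_-=e_-\bar d$.
\end{proof}

Let $V$ be the $\cF_K$-span of $\cR\psi$. It is stable under $\Gamma$, and it has finite dimension by \eqref{gevp}.

\begin{proposition}\label{rank2}
In both theorems, $\dim V=2$, $V\cap\cU_0=0$ and $\deg R_n\to\infty$. In Theorem \ref{thA}, $V$ is stable under $S$, has the basis $\psi,S\psi$, and contains no line stable under both $S$ and $s_0$.
\end{proposition}

\begin{proof}
In Theorem \ref{thB}, $V$ is a nonzero quotient of a simple $T$-module of dimension two. It meets $\cU_0$ trivially, since $\cU_0$ is a sum of trivial $T$-modules. If $W$ were a finite sum, $\psi$ would lie in $\cU_0$. So $\deg R_n\to\infty$ by \eqref{res}. We turn to Theorem \ref{thA}, where $\deg R_n=n$.

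\emph{Step 1.} There is no nontrivial finite relation $\sum_iz^iW(f_i+T^{-1}f_i')=0$ with $f_i,f_i'\in\cF$. Otherwise, by Lemma \ref{transfer}, $R_{n+1}-r_nR_n$ would have bounded degree for some nonzero $r_n\in\C(z)$ of bounded degree. Substitution in \eqref{rec} shows that
\[
\bigl((z-\alpha_{n+1})r_n-(\rho_nz-v_n)+\kappa_n(z-\beta_n)/r_{n-1}\bigr)R_n
\]
then has bounded degree. So the first factor vanishes for large $n$, contrary to irreducibility.

\emph{Step 2.} Consider the six series $z^iWT^j$ with $i\in\{0,1\}$ and $|j|\le1$. By \eqref{rec} and \eqref{res}, all $6\times6$ minors of their matrix of coefficients vanish at $p_n$ for large $n$. Hence they vanish identically, and
\begin{equation}\label{formal}
zWJ_2=WJ_1
\end{equation}
for some $J_1,J_2\in\cR$ with $J_2\neq0$.

The matrix has rank exactly $5$. Indeed, by Step 1 any two relations are proportional over $K(z)$. If they were independent over $K$, some combination would have the form $WJ=0$ with $J\ne0$, which is impossible. So \eqref{rec} is the specialization of \eqref{formal} for large $n$. That is,
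\begin{equation}\label{ellrec}
\bigl(z-\wp(a+\eta)\bigr)S\psi=(\rho z-v)\psi-\kappa(z-\beta)S^{-1}\psi,\qquad\rho,v,\kappa,\beta\in K .
\end{equation}

Let $V'=\cF_K\psi+\cF_KS\psi$. By irreducibility, $V'$ has dimension two and contains no line stable under $S$ and $s_0$. So it is a simple $S$-module, or the sum of two lines exchanged by $s_0$.

No $S$-composition factor of $V'$ is extended from $K$. Otherwise all would be, and so would $\det V'$. Then $(z-\beta)/(z-\wp(a+\eta))$ would equal $f(a)\,Sg/g$ for some $g\in\cF_K$. Summing orders along the $S$-orbit of the curve $u=a$ would give $\beta=\wp(a+j\eta)$ for some $j$. This contradicts the distinctness of the nodes.

\emph{Step 3.} The space $M=\sum_iT^iV'$ has finite dimension by \eqref{gevp}, and none of its $S$-composition factors is extended. The $S$-module $\cU_0$ is extended, so $M\cap\cU_0=0$.

By \eqref{formal}, the skew field $D\cap WDW^{-1}$ contains $z$, and it also contains $X$. By Lemma \ref{max} it contains every $G=\bar G\in\cR$. Thus $GWH_1=WH_2$ for some $H_1,H_2\in\cR$ with $H_1\ne0$. Lemma \ref{transfer} gives $G\psi\cdot H_1=\psi\cdot H_2\in V'$. So the class of $G\psi$ in $M/V'$ generates a quotient of an extended module, and is therefore zero. Such operators $G$ span $\cR$ over $\cF$. Hence $V\subset V'$, and $V'$ is stable under $T$.

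\emph{Step 4.} Suppose $\dim V=1$. Then $S^{-1}\psi$, $\psi$ and $S\psi$ span $T$-stable lines in $V'$. These lines are distinct, because $P_{n+1}(\alpha_n)\neq0$ forces $\rho z-v\ne0$. So they are isomorphic as $T$-modules. Then $R_{n+1}/R_n$ is a constant multiple of $g(u,p_n)$ for some $g\in\cF_K$, contrary to irreducibility. Hence $V=V'$.
\end{proof}

In particular $V$ has no $\cR$-torsion, so it embeds in $D\otimes_\cR V$. The set
\[
K_0=\{f\in K: f\psi\in D\psi\}
\]
is a subfield of $K$, and it contains $\lambda$ because $\lambda\psi=X\psi$. Put $\cF_0=K_0(E)$, and let $V_0$ be the $\cF_0$-span of $\cR\psi$.

\begin{proposition}\label{irr}
We have $V=V_0\otimes_{K_0}K$, and $V_0$ contains no $\Gamma$-stable line.
\end{proposition}

\begin{proof}
The space $D\psi$ is a simple module for the combined action of $D$, $s_0$ and $K_0$. An endomorphism of it sends $\psi$ to $d\psi$, where $d=\bar d$ commutes with $X$. Then $W^{-1}dW$ commutes with $\lambda$, so it is a function $f\in\cF$. Lemma \ref{transfer} gives $d\psi=f\psi$, with $f$ now regarded as an element of $K$. The endomorphism ring is therefore $K_0$.

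By the density theorem, $D\psi\otimes_{K_0}K$ is simple, so it maps isomorphically onto $DK\psi$. This gives the first claim. In Theorem \ref{thB} the second claim follows from the hypothesis.

In Theorem \ref{thA}, clearing denominators shows that a nonzero $\Gamma$-submodule of $V$ meets $\cR K\psi$. The intersection spans the simple module $DK\psi$ over $D$. Hence any two nonzero submodules meet, and $V$ has a unique minimal submodule. That submodule is stable under $S$, so it equals $V$.
\end{proof}

We next bound the singularities of $V$ that depend on $a$. The places of $\cF_K$ over $K$ are the irreducible curves in $E\times E$ other than $a=\rm const$. Those of the form $u=\rm const$ are called \emph{constant}, and the others \emph{moving}. For two lattices in the completion of $V$ at a place, let $\dist(\Lambda,\Lambda')$ be the length of $(\Lambda+\Lambda')/(\Lambda\cap\Lambda')$. This is a metric.

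Choose a basis of $V$. Transport to a place $x$, by a power of $T$, the lattice which this basis spans at $x+j\eta$. For $j\gg0$ and $j\ll0$ we get lattices $\Lambda^+_x$ and $\Lambda^-_x$ that depend neither on $j$ nor on the basis. The number $\delta(x)=\dist(\Lambda^-_x,\Lambda^+_x)$ depends only on the $\Gamma$-orbit of $x$, and it vanishes on all but finitely many orbits.

\begin{lemma}\label{moving}
A moving place with $\delta>0$ has the form $u=ra+c$, with $r\in\Z\setminus\{0\}$ and $c\in E$. The sum of $|r|\delta$ over the $T$-orbits of these places is at most $4$.
\end{lemma}

\begin{proof}
In Theorem \ref{thB}, use the basis $\psi,T\psi$. At moving places, $T$ changes its lattice only at the zeros of the two extreme coefficients of $L_1-\lambda(a)L_2$, by at most their multiplicities. For one coefficient these zeros are the solutions $u=a$ and $u=c-a$ of $\lambda(u)=\lambda(a)$. Since $\bar X=X$, the zeros of the other are reflections of these. The claim follows.

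In Theorem \ref{thA}, use the basis $\psi,S\psi$. By \eqref{ellrec}, the distances by which $S$ changes its lattice at moving places add up to at most $4$, when weighted by the degrees of the places.

Let $\delta(x)>0$. Since $S$ commutes with $T$, it preserves $\Lambda^\pm$ and $\delta$. So $S^mx=T^rx$ for some least $m\ge1$, and $r\ne0$ because $x$ is moving. The curve $x$ is thus invariant under a translation of infinite order. It is a coset of the subgroup $\{(\pm r\tau,m\tau):\tau\in E\}$, where $r$ and $m$ are coprime by the minimality of $m$. Its degree over $K$ is $m^2$.

The places $T^ix$ with $0\le i<|r|$ lie on distinct $S$-orbits. Along each of these $S$-orbits the transported lattice passes from one of $\Lambda^\pm$ to the other, at a cost of at least $\delta(x)$. The reflected place $s_0x$ has the opposite slope and contributes as much again. Hence $2|r|m^2\delta(x)\le4$, so $m=1$. Adding the contributions of all orbits gives the bound.
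\end{proof}

\section{A vanishing theorem}

From now on we work on the curve $E$ over $K_0$. Let $\mathbb V$ be the space of adeles of $V_0$, that is, the restricted product of its completions, and let $V_0^\vee$ be the dual of $V_0$ over $\cF_0$. By residue duality, the $K_0$-linear forms on $V_0^\vee$ are the maps
\begin{equation}\label{Phi}
\Phi(v)=\sum_x\Res_x\langle\phi,v\rangle\,du,\qquad\phi\in\mathbb V/V_0 .
\end{equation}
The class of $\phi$ is $\Gamma$-invariant if and only if $\Phi\circ s_0=\Phi\circ s_1=-\Phi$. In that case $\Phi\circ T=\Phi$.

\begin{theorem}\label{vanish}
Every $\Gamma$-invariant class in $\mathbb V/V_0$ contains a $\Gamma$-invariant adele. Every $\Gamma$-invariant adele vanishes at $p_k$ for all large $k$.
\end{theorem}

Here vanishing refers to the components in any fixed basis of $V_0$.

\begin{proof}
\emph{Step 1: a better pencil.} Let $I_k=\sum_{j=0}^k\cR\lambda^j\psi\subset V_0$. It is stable under $\Gamma$. It is a finitely generated $\cR$-submodule of $D\psi$, hence free of rank one. Multiplication by $\lambda$ maps $I_k/I_{k-1}$ onto $I_{k+1}/I_k$. These spaces have finite dimension over $\cF$, so the maps are bijective from some index $k$ on. Fix such a $k$ and write $I'=I_{k-1}=\cR g'$ and $I=I_k=\cR g$.

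The units of $\cR$ are the nonzero operators $fT^j$. So some reflection $s\in\Gamma$ multiplies $g'$ by a function. By Hilbert's Theorem 90 we may assume $sg'=g'$. Define new operators $L_1,L_2\in\cR$ by $g'=L_2g$ and $\lambda g'=L_1g$, and put $L=L_1-\lambda(a)L_2$. The terms of the sequences $g$ and $g'$ satisfy
\begin{equation}\label{Lg}
Lg_n=(\lambda_n-\lambda(a))\,g_n' .
\end{equation}

Consider the injective $\Gamma$-map
\[
\partial:I'\otimes_\cF\cF_0\to I\otimes_\cF\cF_0,\qquad h\otimes f\mapsto\lambda h\otimes f-h\otimes\lambda f,
\]
and let $M$ be its cokernel. By the choice of $k$, any relation $\sum_{j\le l}\lambda^jh_j=0$ with $h_j\in I$ and $l\ge1$ has $h_l\in I'$. By induction on $l$, it follows that $M=I_\infty\otimes_{\cF[\lambda]}\cF_0$, where $I_\infty=\bigcup I_j$.

Thus $M$ is a localization of $N=I_\infty\otimes_{\C[\lambda]}K_0$, which lies in $D\psi\otimes_{\C(\lambda)}K_0$ and spans it over $D$. The separability idempotent of $K_0/\C(\lambda)$ cuts out a summand of the latter space that maps isomorphically onto $D\psi$. Its intersection with $N$ is a nonzero submodule that injects into $V_0$. After localization it maps onto $V_0$, by Proposition \ref{irr}. So there is a nonzero $\Gamma$-map $V_0\to M$.

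\emph{Step 2: an adjoint vector.} For $L=\sum a_jT^j$ put $L^*=\sum T^{-j}a_j$. We claim that there is $v^*\in V_0^\vee$ with
\begin{equation}\label{vstar}
v^*\ne0,\qquad L^*v^*=0,\qquad sv^*=-v^* .
\end{equation}
Lift the invariant element of $M\otimes V_0^\vee$ found above to $h\in I\otimes_\cF V_0^\vee$. Then $(T-1)h=\partial h'$ for a unique $h'\in I'\otimes_\cF V_0^\vee$. Modulo the image of $T-1$, we can write $h'\equiv g'\otimes v^*$ with $v^*$ unique. On the quotients by the image of $T-1$, the map $\partial$ acts as $L^*$. Hence $L^*v^*=0$.

If $v^*=0$, we could alter the lift $h$ to make it $T$-invariant. But $I\otimes V_0^\vee=\bigoplus_jT^jg\otimes V_0^\vee$ has no nonzero invariant, so $v^*\ne0$. Finally, $sh\equiv h$ modulo the image of $\partial$, and $s(T-1)=-T^{-1}(T-1)s$. Therefore $sh'\equiv-h'$, which proves \eqref{vstar}.

\emph{Step 3: use of the eigenfunctions.} Let $\phi$ represent an invariant class, and put $\chi=\langle\phi,v^*\rangle$. By strong approximation we can choose $\phi$ so that $\chi$ is regular at all moving places. After averaging we also have $s\phi=\phi$, so $s\chi=-\chi$.

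For every function $f$ we have $\Phi((Lf)v^*)=\Phi(fL^*v^*)=0$. By \eqref{Lg},
\begin{equation}\label{orth}
\sum_x\Res_x\,g_n'\,\chi\,du=0\qquad\text{for all large }n .
\end{equation}
The form $g_n'\chi\,du$ is invariant under $s$. Apart from a fixed divisor, $g_n'$ has only simple poles, at points $p_k$ and their mirror images. The residues at the $p_k$ are given by a series in $\widehat D$, as in Lemma \ref{transfer}. This series is not zero, since otherwise $g'$ would be bounded. So there is an integer $l$ such that, for large $n$, the last pole of $g_n'$ is exactly $p_{n+l}$.

Hence \eqref{orth} expresses $\chi(p_{n+l})$ through earlier values $\chi(p_k)$ and a fixed finite set of Laurent coefficients of $\chi$. The coefficients of this expression are \emph{complex numbers}. It follows that, for large $k$, all the values $\chi(p_k)$ lie in one finite-dimensional $\C$-subspace of $K_0$.

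\emph{Step 4.} Let $\cS$ be the ring of germs at $k=\infty$ of sequences in $K_0$, and $\cS_\C$ the subring of complex sequences. Evaluation at $u=p_k$ embeds $\cF_0$ in $\cS$, and $\cF_0\otimes_\cF\cS_\C$ embeds in $\cS$ as well. Because the class of $\phi$ is invariant,
\[
v\longmapsto\bigl(\langle\phi,v\rangle(p_k)\bigr)_k
\]
is a homomorphism of $T$-modules $V_0^\vee\to\cS/\cF_0$.

The $T$-submodule generated by $v^*$ is stable under $s$, so it is all of $V_0^\vee$. By Step 3, the image therefore lies in the extended module $\cF_0\otimes_\cF(\cS_\C/\cF)$. If the image were nonzero, $V_0$ would have an extended composition factor. But $V_0$ is simple under $\Gamma$, hence semisimple under $T$. It would then contain an extended submodule, and so have $\cR$-torsion. Thus the image is zero.

This means that, after subtracting an element of $V_0$, the adele $\phi$ vanishes at all $p_k$ with $k$ large. Then $T\phi-\phi\in V_0$ has infinitely many zeros, so it is zero. Next, $s_0\phi-\phi$ is a $T$-invariant element of $V_0$, so it is zero too, as $V_0$ has no torsion. If the original adele was invariant, the element we subtracted is $T$-invariant, and hence zero.
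\end{proof}

\section{The elliptic hypergeometric equation}

Let $\pi_i:E\to\mathbb P^1$ be the quotient by $s_i$, with ramification divisor $\mathfrak r_i$. Thus $\mathfrak r_0$ is given by $2u=0$ and $\mathfrak r_1$ by $2u=-\eta$. A vector bundle with generic fibre $V_0$ is \emph{$s_i$-even} if it is locally generated by $s_i$-invariant sections, that is, if it is a pull-back under $\pi_i$. A \emph{model} of $V_0$ is a pair of such bundles
\[
\cB=\pi_1^*\cV_1\ \subset\ \cA=\pi_0^*\cV_0 .
\]
Its number of singularities is $e=\deg\cA-\deg\cB=2(\deg\cV_0-\deg\cV_1)$. A model is \emph{minimal} if $e$ is as small as possible.

\begin{lemma}\label{eight}
A minimal model has $e\le8$.
\end{lemma}

\begin{proof}
We first record a consequence of minimality. Let $x_0,x_1$ be principal parts of $\cV_0,\cV_1$ that agree modulo $\cA$. Adjoining them gives a model $\cB'\subset\cA'$ for which $\cB'/\cB\to\cA'/\cA$ is onto. By minimality this map is bijective. The common support of the two quotients is then finite and $\Gamma$-stable, hence empty. So $x_0=x_1=0$. In particular, every invariant adele is integral for $\cB$.

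The same argument applies to the dual pair $\cA^\vee\subset\cB^\vee$. Let $Q_0,Q_1,Q$ be the spaces of principal parts of $\cV_0^\vee,\cV_1^\vee,\cB^\vee$. Consider the commutative square
\[
\begin{array}{ccc}
(V_0^\vee)^{s_0}\oplus(V_0^\vee)^{s_1}&\longrightarrow&V_0^\vee\\
\downarrow&&\downarrow\\
Q_0\oplus Q_1&\longrightarrow&Q,
\end{array}
\]
in which the horizontal maps are sums. We have just seen that the bottom map is injective.

A linear form on the cokernel of the top map is given by \eqref{Phi} with an invariant class. By Theorem \ref{vanish} we may take $\phi$ invariant, hence integral for $\cB$. The form then factors through the cokernel of the bottom map. So the map between the two cokernels is injective.

These two facts say that the three-term total complex of the square is exact in the middle. Its Euler characteristic is therefore nonnegative. The kernels and cokernels of the vertical maps are sheaf cohomology groups, so by Riemann--Roch this Euler characteristic is
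\[
(2-\deg\cV_0)+(2-\deg\cV_1)+2\deg\cV_1=4-e/2 .\qedhere
\]
\end{proof}

A model can be changed on one $\Gamma$-orbit of places at a time. Transport its lattices along an orbit, using $s_0$ and $s_1$ alternately. This gives an eventually constant chain $\cdots\supset\cB\subset\cA\supset\cB\subset\cdots$, whose total length, weighted by the degree of the place, is the contribution of the orbit to $e$. If the stabilizer is trivial, the chain joins $\Lambda^-$ to $\Lambda^+$. If the stabilizer is generated by a reflection, the chain starts at an even lattice and ends at $\Lambda^+$ or its mirror image. Conversely, every such chain comes from a model.

On a moving orbit we may use the chain $\Lambda^-\supset\Lambda^-\cap\Lambda^+\subset\Lambda^+$, or half of it if there is a stabilizer. (A moving place is unramified, so there a stable lattice is even.) By Lemma \ref{moving}, a minimal model has at most two moving singularities, and they lie on orbits with $\delta>0$.

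\begin{lemma}\label{scalar}
There is a minimal model with $\cB\subset\cA(-x)$, where $x=-p_k$ for some $k$.
\end{lemma}

\begin{proof}
We work on the orbit of $p_0$, and write $\mathfrak m$ for the maximal ideal.

Suppose the stabilizer is trivial. Every vector of $\Lambda^-\cap\Lambda^+$ extends to an invariant adele, so it lies in $\mathfrak m\Lambda^+$ by Theorem \ref{vanish}. A basis adapted to both lattices shows that $\Lambda^-\subset\mathfrak m\Lambda^+$. Put $\Lambda_*=\Lambda^-$.

Suppose instead that a reflection fixes the place. For a lattice $\Lambda$, let $\Lambda^\circ$ be the even lattice generated by its invariant vectors, and put $\Lambda_*=(\Lambda^+)^\circ$. Invariant vectors of $\Lambda^+$ extend to invariant adeles, so again $\Lambda_*\subset\mathfrak m\Lambda^+$. The length of $\Lambda/\Lambda^\circ$ is zero for an even lattice, and it changes by $\pm1$ under an inclusion of colength one. Hence any admissible chain is at least as long as $\Lambda^+/\Lambda_*$.

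In both cases $\Lambda_*\subset\mathfrak m\Lambda^+\subset\Lambda^+$ is a shortest chain. We place its last step far along the orbit. There the increasing steps occur at the points $-p_k$.
\end{proof}

\begin{proposition}\label{hyp}
There is a nonzero even $y\in V_0$ that satisfies \eqref{eh} with $\eps_7=-p_k$ for some $k$ and with $\eps_1,\dots,\eps_4$ constant. The divisor $(\eps_5)+(\eps_6)$ is defined over $K_0$. Either it is constant, or $\eps_5=a+c$ and $\eps_6=c'-a$ with $c,c'\in E$.
\end{proposition}

\begin{proof}
Take the model of Lemma \ref{scalar}, and write $\det\cB=(\det\cA)(-2x-\Delta)$. Then $\Delta$ is effective of degree $e-2$, and $\cA\subset\cB(x+\Delta)$.

\emph{Normalization.} Two moves preserve $e$, the relation $\cB\subset\cA(-x)$ and the moving part of $\Delta$.

(i) Replace $(\cA,\cB)$ by $\bigl(\cA(-x-s_0x),\cB(-s_0x-s_1s_0x)\bigr)$. This changes $x$ into $x-\eta$ and lowers $\deg\cV_0$ by $2$. The move can be reversed.

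(ii) If $\Delta$ contains a constant point, choose $\cB\subset\cB_1\subset\cA(-x)$ with $\cB_1/\cB$ of length one at that point. Enlarge $\cV_1$ by length one so that its pull-back $\cB'$ contains $\cB_1$. Since $\cB'/\cB_1$ has length one, we can enlarge $\cV_0$ by length one so that its pull-back contains $\cB'(x)$. This raises $\deg\cV_0$ by $1$.

If $\deg\cV_0\ge-1$, then $\cV_0$ has a nonzero section $y$. The Casoratian $\omega=y\wedge Ty=y\wedge s_1y$ is nonzero by Proposition \ref{irr}. It is an $s_1$-anti-invariant section of
\[
(\det\cB)(x+\Delta+s_1x+s_1\Delta)=\pi_1^*\mathcal O(\deg\cV_0+e/2-1).
\]
Such a section vanishes on $\mathfrak r_1$, so
\begin{equation}\label{count}
\deg\cV_0+e/2-1\ge2 .
\end{equation}
By (i) we can make $\deg\cV_0$ equal to $-1$ or $0$, whence $e\ge6$. So $\Delta$ contains a constant point, and (ii) is always available.

Now use (i) until $\deg\cV_0\le-1$ and $\pm x$ avoid $\mathfrak r_0$ and $\mathfrak r_1$. Then use (ii) until $\deg\cV_0=-1$. By \eqref{count} and Lemma \ref{eight}, $e=8$ and the divisor of $\omega$ is exactly $\mathfrak r_1$. Moreover $y$ vanishes nowhere as a section of $\cA$, since a zero would give $\omega$ further zeros.

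\emph{The equation.} As a rational section of $\det\cA$, the element $\omega$ has divisor $\mathfrak r_1+x-s_1x-s_1\Delta$. Let $\Omega$ be an $s_0$-anti-invariant rational section of $\det\cA$ with divisor $x+s_0x-\mathfrak r_0$. Then $A=\Omega/\omega\in\cF_0$ has divisor
\[
s_0x+s_1x+s_1\Delta-\mathfrak r_0-\mathfrak r_1 .
\]
Up to a constant this is the function $A$ of \eqref{eh}, with $\eps_7=x$, $\eps_8=x+\eta$, and with $\eps_1,\dots,\eps_6$ the points of $\Delta$ shifted by $\eta$. Abel's theorem gives $\sum\eps_j=2\eta$. Cramer's rule for $y$, $Ty$, $T^{-1}y$ gives
\[
A\,Ty+\bar A\,T^{-1}y+By=0
\]
for some even function $B$.

To find $B$ we work near a given place and its reflections. Choose a function $\theta$ with divisor $x+\Delta$ there. Then $\theta y$ is a section of $\cB$, and the $s_1$-anti-invariant section $(s_1\theta)Ty-\theta y$ vanishes on $\mathfrak r_1$. With $f=A\theta/s_1\theta$ we get
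\[
A\,Ty-fy\in\cB(\mathfrak r_0-s_0x)\subset\cA(\mathfrak r_0-x-s_0x).
\]
Add the image of this under $s_0$. An invariant section cannot have a simple pole on $\mathfrak r_0$, and $y$ has no zero. Hence $B+f+\bar f$ is regular and vanishes at $x$. Since $f$ vanishes at $\pm x$, we have $B(x)=0$.

Also $A-f=(A/s_1\theta)(s_1\theta-\theta)$ has at most simple poles on $\mathfrak r_0$ and no others, so its even part is regular. Therefore $B+A+\bar A$ is regular everywhere and equals a constant $\nu$. Evaluation at $x$ gives $\nu=A(\eps_7)$, which is the value in \eqref{eh}.

At most two of the $\eps_j$ are moving, and their sum is constant. If there are any, they are $ra+c$ and $c'-ra$, and Lemma \ref{moving} forces $|r|=1$.
\end{proof}

\section{Bispectrality and Darboux transformations}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Suppose that $R_n$ solves a GEVP. The element $y$ of Proposition \ref{hyp} is a sequence $(y_n)$ of even elliptic functions, and $y_n$ solves \eqref{eh} at $a=p_n$.

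Since $y,Ty$ is a basis of $V$, we have $y_n\neq0$ and $\deg y_n\to\infty$. The poles of $y_n$ have bounded order, and all but a bounded number of them are among the points $\pm p_k$, $k\ge0$. So the last pole of $y_n$ on $p_0+\Z\eta$ is a point $p_{k(n)}$ with $k(n)\to\infty$.

Equation \eqref{eh} at $u=p_{k(n)+1}$ forces $A(-u)=0$. So $p_{k(n)+1}=\eps_j(p_n)$ for some $j$. For large $n$, this can hold neither for a constant parameter nor for $c'-a$. Hence $\eps_5=a+c$ with $c\in\Z\eta$. Thus $\eps_5+\eps_7=(n+d)\eta$ at $a=p_n$, for a fixed integer $d$. The parameters have the form \eqref{par}, and $y$ is a classical family with its index shifted by $d$.

Let $\C(\mu)\subset K_0$ be the field of definition of the divisor $(\eps_5)+(\eps_6)$. The equation for $y$ is linear in the generator $\mu$, so $\C(\mu)y\subset Dy$. Since $y\in V_0$, there is a nonzero $q\in\cF\otimes K_0$ with $qy\in\cR K_0\psi\subset D\psi$. Replacing $q$ by its norm, we may take $q\in\cF\otimes\C(\mu)$. Then $0\neq qy\in D\psi\cap Dy$. Clearing denominators gives \eqref{darboux}.

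In Theorem \ref{thA}, $V$ has no line stable under $S$ and $s_0$. So $y,Sy$ is a basis of $V$ made of even elements. This gives \eqref{conn}.

Conversely, assume \eqref{darboux}, and let $M_1y_n=\mu_nM_2y_n$ be the classical GEVP. By the Ore condition there are $G\ne0$ and $H_1,H_2$ in $\cR$ with $GM_i=H_iG_2$. Then $H_1G_1R_n=\mu_{n+d}H_2G_1R_n$, and the $\mu_n$ are distinct for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $y,Sy$ and $\psi,S\psi$ are bases of $V$, there are invertible matrices $C_n(z)$ of bounded degree that send $(y_{n+d},y_{n+d+1})$ to $(R_n,R_{n+1})$. By \eqref{cas} and regularity, the degree of $y_{n+1}/y_n$ tends to infinity. So, for large $n$, no nonzero matrix of bounded degree kills $(y_{n+d},y_{n+d+1})$. Hence the $C_n$ intertwine the two recurrences.

They therefore send the second classical solution to $r_1R_n^{(1)}+r_2R_n$, with $r_1\ne0$ and $r_2$ independent of $n$. Comparing the two Casoratians \eqref{cas} shows that all but finitely many nodes are shared. Outside a finite set of nodes, $C_n$ is regular at the node for large $n$. At such a shared node, dividing $r_1R_n^{(1)}+r_2R_n$ by $R_n$ gives $F^{\rm cl}=r_1F+r_2$.
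\end{proof}

\section{Families of Krall type and exceptional families}

Let the parameters be generic. In \eqref{V} we have $b_{4,5}=t_0\pm u$ and $b_{6,7}=w_0\mp w_n$. The series is symmetric in these two pairs; this is the self-duality of \cite{SZ}. Two consequences are needed. First, for $k\ge0$, the value $y_n(t_0+k\eta)=\Psi_k(w_n)$ is given by an even elliptic function $\Psi_k$, which is the series \eqref{V} of degree $k$ with dual parameters. Second, $y_n(u)$ satisfies \eqref{eh} in the variable $w_n$ with these dual parameters, and that equation is a GEVP with eigenvalue $z$. It holds at all the points $u=t_0+k\eta$, and hence for every $u$.

Let $\cR'\subset D'$ be copies of $\cR\subset D$ acting on the variable $w=w_n$.

\begin{proposition}\label{exist}
If $H\in\cR'$ is nonzero and invariant under $w\mapsto-w$, then $Hy$ is a Darboux transform of $y$.
\end{proposition}

\begin{proof}
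Localize $\cU$ with respect to the commuting actions of $\cR$ and $\cR'$. The image of $y$ is nonzero, because no nonzero element of $\cR'$ makes $y$ bounded, as its last pole shows. The set $P=\{d\in D':dy\in Dy\}$ is a skew subfield. It contains $\wp(w)$, by the GEVP in $u$. By the GEVP in $w$, it also contains the operator $X$ of the dual family. That operator satisfies $\bar X=X$ and $x_1\ne0$, by Section 3.

By Lemma \ref{max}, $H\in P$. So, for some nonzero $G_1,G_2\in\cR$, the sequence $G_1Hy-G_2y$ is killed by a nonzero element of $\cR'$. It is then bounded, and a further nonzero operator in $u$ kills it.
\end{proof}

Choose distinct integers $k_1,\dots,k_{2r}\ge0$, put $\zeta_i=\wp(t_0+k_i\eta)$, and let $\alpha_i$ be the poles of the classical family. Define
\begin{equation}\label{chr}
\widetilde R_n=\prod_{i=1}^{2r}\frac{z-\alpha_i}{z-\zeta_i}\ 
\det\Bigl(y_{n+j}(u),\ \Psi_{k_1}(w_{n+j}),\ \dots,\ \Psi_{k_{2r}}(w_{n+j})\Bigr)_{j=0,\dots,2r}.
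\end{equation}
This is an iterated Christoffel transform in the sense of \cite{Z}, \cite{SZ}. It multiplies the weight by $\prod_i(z-\zeta_i)/(z-\alpha_i)$, and it preserves the form of \eqref{rec} as long as the minors involved do not vanish.

The determinant is a difference operator in $w$, centred at $w_{n+r}$, applied to $y$. This operator is nonzero, since the $\Psi_k$ are linearly independent. The reflection $w\mapsto-w$ reverses the order of the rows, and so multiplies the operator by $(-1)^r$. For odd $r$ the sign is removed by a factor $\wp'(w)$. By Proposition \ref{exist}, $\widetilde R_n$ is a Darboux transform of $y_n$, and hence solves a GEVP.

The choice $\{k_i\}=\{0,\dots,2r-1\}$ only shifts $t_0$ and $t_4$. The choices with gaps give elliptic counterparts of the discrete Krall polynomials of \cite{D}. Exchanging the roles of $u$ and $w$ gives the exceptional families
\[
\det\bigl(y_n(u+j\eta),\ y_{k_1}(u+j\eta),\ \dots,\ y_{k_{2r}}(u+j\eta)\bigr)_{j=-r,\dots,r},
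\]
to be divided by $\wp'(u)$ when $r$ is odd. The degrees $k_1,\dots,k_{2r}$ are missing, and the second-order GEVP is the dual of the recurrence for \eqref{chr}.

\section{Conclusion}

On an elliptic grid, raising the order of the difference operators adds only Darboux transforms to the regular, irreducible bispectral systems of rational functions. The proof has two independent parts. The recurrence relation reduces a GEVP of any order to a difference module of rank two. The linearity of the GEVP in its eigenvalue then forces this module to have the smallest possible number of singularities.

Three questions are not settled here. The first concerns the degenerate grids, including the uniform grid of \cite{TVZ}. There the shift has fixed points, and Section 6 would have to be supplemented by a local analysis at these points. The second is the classification when the recurrence is reducible or the nodes are repeated. The third is to list all the Darboux transforms that preserve the three-term recurrence when the parameters are resonant; by analogy with \cite{GH}, \cite{GY}, one expects free point masses to appear in that case.

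\end{document}
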